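\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[An $L^p$ proof of cutoff]{A short $L^p$ proof of cutoff on Ramanujan graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\IE}[1]{\mathop{\mathbb E}\bigl[#1\bigr]}
\newcommand{\cG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\tv}{\mathrm{TV}}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\ip}[1]{\mathopen{\langle}#1\mathclose{\rangle}}

\begin{document}
\begin{abstract}
By a theorem of Lubetzky and Peres, the simple random walk on asymptotically
Ramanujan graphs has cutoff at the earliest time that the degree permits.
We derive this theorem from an elementary inequality in two real variables,
which carries the usual $L^2$ mixing estimate over to $L^p$ with $p$ close to $1$.
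The proof uses no covering tree, non-backtracking walk, orthogonal polynomial,
or probabilistic limit theorem.
\end{abstract}
\maketitle

\section{Introduction}
Let $d\geq3$ be a fixed integer and put $q:=d-1$.
By a graph $G$ we mean a finite, simple, $d$-regular graph that is connected and
not bipartite. We write $n:=|G|$ for the number of vertices and $\pi$ for the
uniform probability measure on them.
Inner products and norms of real functions on $G$ are always taken in $L^p(\pi)$:
\begin{equation}
\ip{f,g}:=\frac1n\sum_{x\in G}f(x)g(x),\qquad \|f\|_p:=\ip{|f|^p,1}^{1/p}.
\end{equation}
Let $Pf(x)$ be the average of $f$ over the neighbors of $x$.
The \emph{reduced spectral radius} $\rho=\rho_G$ is the $L^2$-norm of the
symmetric operator $P$ restricted to the functions of mean zero.
The simple random walk $(X^t)_{t\geq0}$ from a vertex $X^0$ has transition
matrix $P$. With $\mu^t$ denoting the law of $X^t$, its
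\emph{mixing time} at level $\alpha\in(0,1)$ is
\begin{equation}
T^{\mix}_G(\alpha):=\min\{t\geq0:\|\mu^t-\pi\|_{\tv}<\alpha\},
\end{equation}
where $\|\mu^t-\pi\|_{\tv}:=\max_{S\subset G}|\mu^t(S)-\pi(S)|=\frac12\|n\mu^t-1\|_1$.

Limits along a family $\cG$ of graphs are taken as $n\to\infty$.
The family \emph{exhibits cutoff} if $T^{\mix}_G(\alpha)/T^{\mix}_G(\alpha')\to1$
for all $\alpha,\alpha'\in(0,1)$, however the starting vertices are chosen. Put
\begin{equation}
\rho_d:=\frac{2\sqrt q}{d}\quad\text{and}\quad h_d:=\frac{d-2}{d}\log q.
\end{equation}
The family is \emph{asymptotically Ramanujan} if $\rho_G\to\rho_d$, the smallest
limit allowed by the Alon--Boppana theorem. See \cite{lps} for explicit
examples and \cite{friedman} for random ones.
We prove the following theorem of Lubetzky and Peres (\cite{lp}).

\begin{thm}\label{main}
Let $\cG$ be an asymptotically Ramanujan family. For every $\alpha\in(0,1)$,
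uniformly in the starting vertex,
\begin{equation}
\lim_{G\in\cG,\,|G|\to\infty}\frac{T^{\mix}_G(\alpha)}{\log|G|}
=\frac1{h_d}=\frac{d}{(d-2)\log(d-1)}.
\end{equation}
In particular, $\cG$ exhibits cutoff.
\end{thm}

The difficulty lies in the upper bound, and the earlier proofs known to us all
obtain it by a comparison with the covering tree.
The original proof \cite{lp} decomposes the non-backtracking operator.
Hermon (\cite{hermon}) uses hitting times, under a hypothesis on short cycles.
Ozawa (\cite{ozawa}) shows that the entropy increments on $G$ are close to those on
the tree, and Altschuler (\cite{altschuler}) treats exactly Ramanujan graphs through
volume growth and the entropy of the non-backtracking walk.
The simplest of these proofs is due to Bordenave and Lacoin (\cite{bl}), who report
that Lubetzky found it independently.
It stops the lifted walk on a sphere of the tree, identifies the stopped walk
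with a polynomial in $P$, estimates this polynomial by Chebyshev
polynomials, and then passes from the stopping time to a fixed time.
For exactly Ramanujan graphs, \cite{lp,bl,altschuler} also find the second order
term of the mixing time, which we do not address.

Our proof dispenses with the comparison and works with $P$ alone.
The textbook estimate $\|P^tf\|_2\le\rho^t\|f\|_2+\|f\|_1$ leads to the bound
$\log n/(-2\log\rho)$ for the mixing time, which is too large. Consider the function
\begin{equation}\label{eq:gamma}
\gamma(s):=\frac{q^{1-s}+q^s}{d}=1-h_ds+O(s^2)\qquad(s\to0),
\end{equation}
and note that $\gamma(1/2)=\rho_d$.
We show that, up to a constant factor, the textbook estimate
holds in $L^p$ for $p=1/(1-s)\in(1,2)$, with any rate greater than $\gamma(s)$ in place
of $\rho$. Taking $s$ small then gives the constant $h_d$.

The closest precedent for this step is the sharp lower bound for the entropy of
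a random walk on a group in terms of its spectral radius, proved by
Gou\"ezel, Math\'eus, and Maucourant (\cite{gmm}) following Ledrappier (\cite{ledrappier}).
Lemma~\ref{key} is an $L^p$ version of their symmetrization and convexity argument.
As in \cite{ozawa}, the Ramanujan hypothesis is applied to the square root of a density,
and the last steps of the walk are handled by the spectral gap.

\section{$L^p$-norms}
In this section, $s\in(0,1/2)$ is fixed and $p:=1/(1-s)\in(1,2)$.

\begin{lem}\label{key}
There are $A,B>0$, depending only on $d$ and $s$, such that
$A+B\rho_d=\gamma(s)$ and, for every graph $G$ and every function $u\geq0$ on $G$,
\begin{equation}
\ip{Pu,u^{p-1}}\le(A+B\rho)\|u\|_p^p+B\|u\|_1^p.
\end{equation}
\end{lem}
\begin{proof}
We first find $A,B>0$ such that
\begin{equation}\label{eq:two}
a^{1-s}b^s+a^sb^{1-s}\le A(a+b)+2B\sqrt{ab}\qquad(a,b\geq0),
\end{equation}
with equality at $(a,b)=(q,1)$. Divided by $d$, this equality reads
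$\gamma(s)=A+B\rho_d$. By continuity we may assume $a,b>0$.
In terms of $c:=1-2s\in(0,1)$ and $\theta:=\frac12|\log(a/b)|$,
inequality (\ref{eq:two}) becomes
\begin{equation}
F(\theta):=\cosh(c\theta)-A\cosh\theta\le B,
\end{equation}
and equality is required at $\theta_0:=\frac12\log q$.
For $\theta>0$ one has $F'(\theta)=(m(\theta)-A)\sinh\theta$, where
$m(\theta):=c\sinh(c\theta)/\sinh\theta\in(0,1)$.
The function $m$ decreases, because $m'/m=c/\tanh(c\theta)-1/\tanh\theta\le0$
by the concavity of $\tanh$ on $[0,\infty)$.
So for $A:=m(\theta_0)$ the maximum of $F$ is at $\theta_0$, and we take
$B:=F(\theta_0)\geq F(0)=1-A>0$.

Now put $a=u(x)^p$ and $b=u(y)^p$ in (\ref{eq:two}), so that
$a^{1-s}b^s=u(x)u(y)^{p-1}$, and average over all ordered pairs $(x,y)$ of
adjacent vertices. With $\xi:=u^{p/2}$, the result is
\begin{equation}
\ip{Pu,u^{p-1}}\le A\|u\|_p^p+B\ip{P\xi,\xi}.
\end{equation}
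Splitting $\xi$ into its mean and a function of mean zero, and then using
Jensen's inequality for the exponent $p/2<1$, we get
\begin{equation}\label{eq:spec}
\ip{P\xi,\xi}\le\rho\|\xi\|_2^2+\ip{\xi,1}^2\le\rho\|u\|_p^p+\|u\|_1^p.
\end{equation}
The lemma follows.
\end{proof}

\begin{cor}\label{decay}
Suppose that $A+B\rho<z<1$. Then for every function $f\geq0$ on $G$ and
every integer $T\geq0$,
\begin{equation}
(z-A-B\rho)\|P^Tf\|_p\le z^T\|f\|_p+\frac{B}{1-z}\|f\|_1.
\end{equation}
\end{cor}
\begin{proof}
Assume $f\neq0$ and put $u:=\sum_{t=0}^Tz^{T-t}P^tf$. By telescoping,
\begin{equation}
zu-Pu=z^{T+1}f-P^{T+1}f\le z^Tf.
\end{equation}
Take the inner product with $u^{p-1}$. Lemma~\ref{key} and H\"older's inequality give
\begin{equation}
(z-A-B\rho)\|u\|_p^p\le z^T\ip{f,u^{p-1}}+B\|u\|_1^p
\le\bigl(z^T\|f\|_p+B\|u\|_1\bigr)\|u\|_p^{p-1}.
\end{equation}
Divide by $\|u\|_p^{p-1}$, and use $0\le P^Tf\le u$ and $\|u\|_1\le\|f\|_1/(1-z)$.
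\end{proof}

\begin{remark}
As $\theta_0\to0$, one has $A\to c^2$ and $B\to1-c^2$. In this limit,
(\ref{eq:two}) is the classical two-point inequality of Stroock and Varopoulos,
which also appears as a comparison of Heinz and Heron means in \cite{bhatia}.
What matters here is to have equality at the ratio $q:1$ instead of $1:1$.
The proof of Corollary~\ref{decay} is a truncated form of the familiar way
to bound a resolvent by the numerical range.
\end{remark}

\section{Proof of Theorem~\ref{main}}
All estimates below are uniform in $X^0$.

\begin{proof}[Proof of the upper bound]
Let $0<h<h_d$. By (\ref{eq:gamma}), we can fix $s\in(0,1/2)$ such that
$\gamma(s)<z:=e^{-sh}$. With $p,A,B$ as in Section~2, the Ramanujan
hypothesis gives $z-A-B\rho\to z-\gamma(s)>0$.
The function $f:=n1_{\{X^0\}}$ satisfies $P^tf=n\mu^t$, $\|f\|_1=1$, and $\|f\|_p=n^s$.
For $T:=\lceil(\log n)/h\rceil$ we have $z^T\|f\|_p\le1$.
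Hence, by Corollary~\ref{decay}, there is a constant $C$ such that
$g:=P^Tf$ satisfies $\|g\|_p\le C$ for all large $G\in\cG$.

A bounded number of further steps now suffices, by a standard truncation
(cf.\ \cite{cs} and Remark~4 in \cite{ozawa}).
For $M>0$, put $g_0:=\min\{g,M\}$ and $g_1:=g-g_0$, so that
$0\le g_1\le M^{1-p}g^p$. Since $\ip{g_0,1}+\ip{g_1,1}=1$,
\begin{equation}\label{eq:finish}
\|P^kg-1\|_1\le\|P^kg_0-\ip{g_0,1}\|_2+2\|g_1\|_1\le\rho^kM+2C^pM^{1-p}.
\end{equation}
As $\rho\to\rho_d<1$, we can choose first $M$ and then $k$, independently of $G$,
so that the right side is less than $2\alpha$ for all large $G\in\cG$.
Then $T^{\mix}_G(\alpha)\le T+k$. Letting $h\nearrow h_d$, we obtain
$\limsup T^{\mix}_G(\alpha)/\log n\le1/h_d$.
\end{proof}

The lower bound is the usual ball counting argument (see \cite{lp}), valid for
every $d$-regular graph. It can be read off from $\gamma$ on the other side of $0$.

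\begin{proof}[Proof of the lower bound]
Let $h>h_d$. By (\ref{eq:gamma}), we can fix $s>0$ such that $1<\gamma(-s)<e^{sh}$.
Write $|x|$ for the distance from $X^0$ to $x$, and put $\phi(x):=q^{s|x|}$.
Every $x\neq X^0$ has a neighbor closer to $X^0$, so
$P\phi(x)\le\gamma(-s)\phi(x)$, while $P\phi(X^0)=q^s$.
Thus $\IE{\phi(X^{t+1})}\le\gamma(-s)\IE{\phi(X^t)}+q^s$, and therefore
\begin{equation}
\IE{\phi(X^t)}=O(\gamma(-s)^t)=o(n^s)\quad\text{uniformly for }t\le(\log n)/h.
\end{equation}
Put $\ve:=(1-\alpha)/4$ and $S:=\{x:q^{|x|}\le\ve n\}$.
For these $t$, Markov's inequality gives $\mu^t(S)=1-o(1)$.
A ball of radius $r$ has at most $1+\frac{d}{d-2}(q^r-1)\le3q^r$ vertices,
so $\pi(S)\le3\ve$. Hence $\|\mu^t-\pi\|_{\tv}\geq1-3\ve-o(1)>\alpha$ when $n$ is large,
which means that $T^{\mix}_G(\alpha)>(\log n)/h$.
Letting $h\searrow h_d$ completes the proof of Theorem~\ref{main}.
\end{proof}

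\begin{remark}
The proof of the upper bound uses only that $P$ is a Markov operator reversible
with respect to $\pi$, and $d$ enters it merely as a real parameter greater than $2$.
It therefore applies, with $n:=1/\pi(X^0)\to\infty$, to any family of finite
reversible Markov chains with $\limsup\rho\le r$ for some $r\in(0,1)$.
Choosing $d>2$ so that $\rho_d=r$, one gets
\begin{equation}
\limsup\frac{T^{\mix}(\alpha)}{\log(1/\pi(X^0))}\le\frac1{h_d}
=\frac{1}{2\sqrt{1-r^2}\,\artanh\sqrt{1-r^2}}.
\end{equation}
The last denominator is exactly the entropy bound of Theorem~1.2 in \cite{gmm}.
So the spectral radius alone bounds the mixing time from above, the degree alone
bounds it from below, and the two bounds meet on Ramanujan graphs.

Moreover, $\rho$ may be replaced in (\ref{eq:spec}), and so in Lemma~\ref{key} and
Corollary~\ref{decay}, by $\max\{\lambda_2,0\}$, where $\lambda_2$ is the second
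largest eigenvalue of $P$. In (\ref{eq:finish}) it is enough that $\limsup\rho<1$.
Thus Theorem~\ref{main} holds whenever $\limsup\lambda_2\le\rho_d$ and $\limsup\rho<1$.
This one-sided version is proved in \cite{hermon} under the additional
hypothesis on short cycles.
\end{remark}

\end{document}
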